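\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\fl}{f^{\flat}}
\newcommand{\fs}{f^{\sharp}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{\em Claim #1.}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

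\title[Tietze-type theorems for quasiconvex functions]{Tietze-type theorems for quasiconvex functions\\ in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an arbitrary subset of a separable normed space $X$. We determine which functions on $E$
extend to continuous quasiconvex functions on $X$. For bounded functions on convex sets, the criterion holds in
every normed space. It yields the quasiconvex form of Tietze's theorem: all bounded continuous
quasiconvex functions on a closed convex set have continuous quasiconvex extensions if and only if
the set is locally uniformly rotund in its closed affine hull. We also give geometric characterizations,
with no restriction on the dimension, of the corresponding extension properties for unbounded
Lipschitz functions and for unbounded continuous functions.
\end{abstract}

\maketitle

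\section{Introduction}

A function $f$ on a convex set is called {\em quasiconvex} (QC) if $f(w)\le\max\{f(x),f(y)\}$
whenever $w$ lies on the segment $[x,y]$, that is, if its sub-level sets are convex.
Such functions are basic objects in optimization and in utility theory (see \cite{gencon,penot}).

This paper is about the following question. Given a subset $E$ of a real normed space $X$, which functions
$f\colon E\to\R$ are restrictions of continuous QC functions $F\colon X\to\R$? Tietze's theorem suggests
that, for closed convex $E$, all continuous QC functions might qualify. C.A.~De~Bernardi and L.~Vesel\'y
discovered that this is far from true, and that the shape of $E$ matters. The next theorem summarizes the part of
their work that concerns us. A {\em convex body} is a closed convex proper subset of $X$ with
interior points; UR and LUR stand for uniformly rotund and locally uniformly rotund.

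\begin{theorem}[De Bernardi and Vesel\'y]\label{T:old}
Let $C$ be a convex body in a normed space $X$, $\dim X\ge2$.
\begin{enumerate}[(a)]
\item If $C$ is UR, every uniformly continuous QC function on $C$ has a uniformly continuous QC extension
to $X$ {\em(\cite[Theorem~5.5]{DV-UC})}.
\item If $X$ is complete and $C$ is not LUR, some Lipschitz QC function on $C$ has no continuous QC
extension to $X$ {\em(\cite[Theorem~3.3]{DV-ex})}.
\item Let $\dim X<\infty$. All Lipschitz (equivalently, all continuous) QC functions on $C$ have QC
extensions if and only if $C$ has no asymptotic directions. They all have continuous QC extensions if and only if,
in addition, $C$ is rotund {\em(\cite[Theorems~9.6 and~9.7]{DV})}.
\end{enumerate}
\end{theorem}

In infinite dimensions these results leave undecided the bodies that are LUR but not UR, a gap pointed out in \cite{DV}.
Even for the Hilbert ball they do not cover functions that are merely continuous. We settle both matters
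as far as continuous extensions are concerned; uniformly continuous extensions, about which \cite{DV}
also asks, are not treated here.

Our approach is to answer the question for one function at a time. For a nonempty set $E\subset X$,
a function $f\colon E\to\R$ and $x\in X$, put
\begin{align*}
\fl(x)&=\sup\bigl\{f(y):\ y\in E,\ y\in\conv\bigl(\{x\}\cup[f<f(y)]_E\bigr)\bigr\},\\
\fs(x)&=\inf\bigl\{\alpha\in\R:\ x\in\cconv\,[f<\alpha]_E\bigr\},
\end{align*}
where $[f<\alpha]_E=\{z\in E:f(z)<\alpha\}$. The function $\fs$ is the usual lower semicontinuous QC hull of $f$,
and $\fl$ is the lower bound that the data force on any QC extension. Every continuous QC extension lies
between them. Our main result says that the obstructions arising from this simple fact are the only ones.
We write $\widehat v$ for the upper semicontinuous envelope of a function $v$.

\begin{theorem}\label{T:main}
Let $E$ be a nonempty subset of a normed space $X$, and $f\colon E\to\R$. Assume one of the following:
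\begin{enumerate}[(A)]
\item $X$ is separable;
\item $E$ is convex, and either $f$ is bounded above or $\aff E$ is dense in $X$.
\end{enumerate}
Then $f$ has a continuous QC extension $F\colon X\to\R$ if and only if
\begin{enumerate}
\item[(E1)] $\widehat{\fl}\le\fs$ and $\fs>-\infty$ on $X$, and
\item[(E2)] for some $r>0$, $\fl$ is bounded above on each open ball of radius $r$.
\end{enumerate}
\end{theorem}

For bounded $f$, the criterion is the single inequality $\widehat{\fl}\le\fs$. It seems to be new even in $\R^2$, and
separability cannot be omitted from (A) (Example~\ref{E:nonsep}).

From Theorem~\ref{T:main} and three constructions of non-extendable functions, we obtain the following description of the
sets with good extension properties. We call $C$ {\em relatively LUR} if it is LUR in its closed affine hull. We say that $C$ has
{\em bounded drops} [{\em compact drops}] if $\conv(C\cup\{x\})\setminus C$ is bounded [relatively compact]
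for every $x\in\aff C$. All extensions are real-valued and defined on $X$.

\begin{theorem}\label{T:sets}
Let $C$ be a nonempty closed convex set in a normed space $X$.
\begin{enumerate}[(a)]
\item All bounded continuous QC functions on $C$ have continuous QC extensions if and only if $C$ is relatively LUR.
\item All Lipschitz QC functions on $C$ have QC extensions if and only if $C$ has bounded drops. When $\aff C$ is dense in $X$,
they all have continuous QC extensions if and only if, in addition, $C$ is relatively LUR.
\item Let $X$ be complete and $C$ not affine. All continuous QC functions on $C$ have QC extensions if and only if
$C$ has compact drops. They all have continuous QC extensions if and only if $C$ is finite-dimensional and, in
$\aff C$, is rotund and has no asymptotic directions.
\end{enumerate}
\end{theorem}

In particular, a norm is LUR exactly when Tietze's theorem holds for bounded QC functions on its unit ball. For bounded bodies,
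the converse of Theorem~\ref{T:old}(b) is therefore true. Absence of asymptotic directions, on the other hand,
is not the right condition in infinite dimensions (Example~\ref{E:hilbert}). Our results also correct a statement
in \cite{DV} about upper semicontinuous extensions (Remark~\ref{R:usc}).

Let us mention other related work. Continuous QC functions on subspaces are extended in \cite{DV-sub}.
Existence of a {\em Lipschitz} QC extension of a given function is governed by Plastria's lower subdifferential
\cite{Plastria,ML}. For {\em convex} functions, extension from non-convex sets is studied in \cite{PW,Yan}, and the least
extension from a convex set in \cite{DI}.

Section~2 fixes the terminology. Sections~3 and~4 contain the negative results, for Lipschitz and for continuous functions
respectively. In Section~5 we prove a QC version of the Kat\v etov--Tong insertion theorem, through which all our continuous extensions
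are obtained. Theorem~\ref{T:main} is proved in Section~6 under assumption (B), and in Section~7 under assumption (A).
Section~8 assembles the characterizations that make up Theorem~\ref{T:sets}.

\section{Preliminaries}

Throughout, $X$ is a real normed space of any dimension, with closed unit ball $B_X$ and unit sphere $S_X$.
The closed and the open ball with center $x$ and radius $r$ are $B(x,r)$ and $U(x,r)$.
We use the conventions $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$; thus $d(x,\emptyset)=+\infty$.
Symbols such as $[v\le\alpha]_E$ are used as in the Introduction, the subscript being dropped when $E=X$.
We abbreviate upper and lower semicontinuous to usc and lsc. Auxiliary QC functions may take the values $\pm\infty$.
For $v\colon X\to[-\infty,+\infty]$, the envelope $\widehat v$ is given by $\widehat v(x)=\inf_{r>0}\sup v(U(x,r))$.
A {\em polytope} is the convex hull of a finite set.

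\begin{fact}\label{F:basic}
\begin{enumerate}[(a)]
\item If $M\subset X$ is affine and $A\subsetneq M$ is convex and open in $M$, then $d(\cdot,M\setminus A)$ is concave on $A$.
\item If $v$ is QC on $X$, so is $\widehat v$.
\item If a QC function $v\colon X\to[-\infty,+\infty)$ is bounded above on some ball $U(x_0,2r)$, then it is bounded above
on each ball $U(x,r)$.
\end{enumerate}
\end{fact}

Indeed, (a) follows by forming convex combinations of balls of $M$, and (b) follows from
$[\widehat v<\alpha]=\bigcup_{\beta<\alpha}\inte[v<\beta]$. For (c), note that $U(x,r)=\frac12U(x_0,2r)+\frac12(2x-x_0)$.

\begin{observation}\label{O:bounds}
Let $\emptyset\ne E\subset X$ and $f\colon E\to\R$.
\begin{enumerate}[(a)]
\item The function $\fs$ is lsc and QC, and $\fs\ge\inf f$. On $E$ we have $\fs\le f\le\fl$.
\item If $F\colon X\to[-\infty,+\infty]$ is QC and $F|_E=f$, then $\fl\le F$. If $F$ is also lsc, then $F\le\fs$.
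\item If $f$ has a continuous QC extension $F\colon X\to\R$, then {\em(E1)} and {\em(E2)} hold.
\end{enumerate}
\end{observation}

\begin{proof}
We have $[\fs\le\alpha]=\bigcap_{\beta>\alpha}\cconv\,[f<\beta]_E$, and the inequalities in (a) are immediate.
If $y\in E$ and $F(x)<f(y)$, the convex set $[F<f(y)]$ contains $x$ and $[f<f(y)]_E$ but not $y$. Hence $\fl\le F$.
If $F$ is lsc, then $F\le\alpha$ on $\cconv\,[f<\alpha]_E$, so $F\le\fs$. Part (c) follows from (b) and Fact~\ref{F:basic}(c).
\end{proof}

\begin{definition}\label{D:LUR}
A nonempty closed convex set $C$ with closed affine hull $Y$ is {\em relatively LUR} if for every $x\in C$ and $\epsilon>0$
there is $\delta>0$ such that
\[
\textstyle B\bigl(\frac{x+z}2,\delta\bigr)\cap Y\subset C\quad\text{whenever $z\in C$ and $\|z-x\|\ge\epsilon$.}
\]
\end{definition}

The condition holds automatically when $x$ is interior to $C$ in $Y$. Thus $C$ is relatively LUR if and only if it is either affine or
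an LUR body in $Y$ in the sense of \cite[Section~7]{DV}. It is enough to test points $z$ with $\|z-x\|=\epsilon$: if $z'\in[x,z]$, then
$\frac{x+z}2=\lambda\frac{x+z'}2+(1-\lambda)z$ for some $\lambda\in[\frac12,1]$. By compactness, a body in a finite-dimensional space is therefore LUR
if and only if it is {\em rotund}, that is, has no nontrivial segment in its boundary.

\begin{definition}
For a nonempty closed convex set $C$ and $x\in X$, let
\[
R(x,C)=\conv(C\cup\{x\})\setminus C.
\]
The set $C$ has {\em bounded drops} [{\em compact drops}] if $R(x,C)$ is bounded [relatively compact] for each $x\in\aff C$.
\end{definition}

The sets $R(x,C)$ are familiar from the study of the drop property of Banach spaces \cite{Rolewicz}.
Of course, bounded sets have bounded drops.

\begin{lemma}\label{L:growth}
Let $C$ have bounded drops, and let $a$ be a non-constant affine function on $\aff C$ which is positive on $C$. Then there is $\kappa>0$ such
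that $\|c\|\le\kappa(1+a(c))$ for all $c\in C$.
\end{lemma}

\begin{proof}
Take $x\in\aff C$ with $a(x)=-1$. For $c\in C$, the function $a$ vanishes at the point $x+\frac{c-x}{1+a(c)}$ of $[x,c]$. So all these points belong to
the bounded set $R(x,C)$.
\end{proof}

Following \cite{DV}, a vector $v\ne0$ is an {\em asymptotic direction} of a convex body $C$ if, for some $x_0\in X$, the half-line
$\{x_0+tv:t\ge0\}$ misses $\inte C$ and $d(x_0+tv,C)\to0$ as $t\to+\infty$.

\begin{lemma}\label{L:findim}
A convex body $C$ in a finite-dimensional space has bounded drops if and only if it has no asymptotic directions.
\end{lemma}

\begin{proof}
Let $v$ and $x_0$ be as above. By separation, there is a non-constant affine function $a$ with $a\ge1$ on $C$ and $a\le1$ on the half-line.
If $c_t\in C$ is nearest to $x_0+tv$, then $\|c_t\|\to+\infty$ while $a(c_t)$ stays bounded. By Lemma~\ref{L:growth}, $C$ does not have bounded drops.

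Conversely, let $w_n\in[x,c_n]\setminus C$, where $c_n\in C$ and $\|w_n\|\to+\infty$. We may suppose that
$\frac{c_n-x}{\|c_n-x\|}\to v$. Then $C+tv\subset C$ for all $t\ge0$. The segments $[x,w_n]$ miss $C$, so $x+tv\notin\inte C$ for all $t\ge0$, and hence for all
$t\in\R$. Thus the open set $\inte C+\R v$ is not the whole space; let $x_0$ be one of its boundary points. The line $x_0+\R v$ misses $\inte C$
and has distance zero from $C$. As $t\mapsto d(x_0+tv,C)$ is non-increasing, $v$ is an asymptotic direction.
\end{proof}

\section{Two negative results for Lipschitz functions}

In this section and the next, $C$ is a nonempty closed convex set, possibly with empty interior in $\aff C$. We begin with two tools.
The first is a variant of the construction of QC functions from nested sets in \cite[Lemma~2.9]{DV-ex}. The second adapts the convexity
argument in the proof of \cite[Theorem~3.1]{DV}.

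\begin{lemma}\label{L:stack}
Let $\phi_i\colon C\to[0,m_i]$ be countably many QC functions whose sum $f$ is finite. Suppose that any two distinct indices can be named $i,j$ so that
$\phi_i=m_i$ on $[\phi_j>0]_C$. Then $f$ is QC, and $f(y)>f(z)$ whenever $\phi_k(y)>\phi_k(z)$ for some $k$.
\end{lemma}

\begin{proof}
Let $\phi_k(y)>\phi_k(z)$, so that $\phi_k(y)>0$ and $\phi_k(z)<m_k$. For each $i\ne k$, the hypothesis gives $\phi_i(y)=m_i$ or $\phi_i(z)=0$.
In both cases $\phi_i(y)\ge\phi_i(z)$, and hence $f(y)>f(z)$. Consequently, if $f(y)\le f(z)$ then $\phi_i(y)\le\phi_i(z)$ for all $i$.
Then $\phi_i\le\phi_i(z)$ on $[y,z]$ for all $i$, and so $f\le f(z)$ on $[y,z]$.
\end{proof}

\begin{lemma}\label{L:half}
Let $f\colon C\to\R$ and $\beta\in\R$. Let $D\subset C$ be a convex set containing a relative neighborhood in $C$ of some point, and let $a$ be an
affine function on $\aff C$ taking both signs on $D$. Suppose that
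\[
f(y)\ge\beta\ \text{ and }\ f(y)>f(z)\quad\text{whenever $y,z\in D$ and $a(z)<0<a(y)$.}
\]
Then $\fl(x)\ge\beta$ for each $x\in\aff C$ with $a(x)>0$.
\end{lemma}

\begin{proof}
Since $\aff D=\aff C$, there is a polytope $P\subset D$ such that $x\in\aff P$ and $a$ takes both signs on $P$. Then $a(w)=0$ for some $w$ in the
relative interior of $P$. For small $t\in(0,1)$, the points $y=w+t(x-w)$ and $z=w-t(x-w)$ lie in $P$. They satisfy $a(z)<0<a(y)$ and $y\in[x,z]$,
so $\fl(x)\ge f(y)\ge\beta$.
\end{proof}

The next theorem strengthens Theorem~\ref{T:old}(b): it requires neither completeness nor interior points.

\begin{theorem}\label{T:nonLUR}
If $C$ is not relatively LUR, then some bounded Lipschitz QC function on $C$ has no usc QC extension to $X$.
\end{theorem}

\begin{proof}
After a translation and a dilation, the condition in Definition~\ref{D:LUR} fails for $x=0$ and $\epsilon=1$. Then $Y$ is a closed subspace.
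Put $\theta_n=2^{-n-3}$ for $n\ge1$. We first find $g_n\in Y^*$ and $z_n\in C\cap S_Y$ such that
\begin{equation}\label{E:gn}
g_n\le\|\cdot\|+\theta_n\ \text{ on $C$},\qquad g_n(z_n)\ge1-\theta_n,\qquad \|g_n\|\ge\theta_n^{-1}-1.
\end{equation}
Fix $n$. There are $z\in C$ and $w\in Y\setminus C$ with $\|z\|\ge1$ and $\|w-z/2\|\le\theta_n^2/2$. Choose $h\in S_{Y^*}$ with $s:=\sup h(C)<h(w)$. Then
\[
0\le 2s\le h(z)+\theta_n^2\le s+\theta_n^2,
\]
so $s\le\theta_n^2$ and $h(z)\ge-\theta_n^2$. Let $z_n=z/\|z\|$, and let $z^*\in S_{Y^*}$ satisfy $z^*(z_n)=1$. Then \eqref{E:gn} holds for $g_n=z^*+h/\theta_n$.

Now let $r_n=\frac12+8\theta_n$ and $t_n=\frac12+6\theta_n$, so that $t_n<r_n\le1$. Consider the closed convex sets
\[
D_n=C\cap B(0,r_n),\qquad B_n=[g_n\le t_n]_{D_n}.
\]
By \eqref{E:gn}, $B_n$ contains $C\cap B(0,\frac12+5\theta_n)$, whereas $B_k\subset B(0,\frac12+4\theta_n)$ for $k>n$. Define QC functions on $C$ by
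\[
\textstyle\phi_0=\min\{\|\cdot\|,\frac12\},\qquad \phi_n=2^{-n}\min\{d(\cdot,B_n),\theta_n\}\quad(n\ge1).
\]
If $n\ge1$ and $\phi_n(c)>0$, then $\|c\|>\frac12+5\theta_n$. Hence $\phi_0(c)=\frac12$, and $\phi_k(c)=2^{-k}\theta_k$ for all $k>n$. By Lemma~\ref{L:stack},
$f=\sum_{n\ge0}\phi_n$ is QC. It is bounded and $2$-Lipschitz, and $f(0)=0$.

The affine function $g_n-t_n$ is negative at $0$ and positive at $r_nz_n\in D_n$. If $y,z\in D_n$ and $g_n(z)<t_n<g_n(y)$, then $\phi_n(z)=0<\phi_n(y)$,
whence $f(y)>f(z)$ and $f(y)\ge\frac12$. By Lemma~\ref{L:half}, $\fl\ge\frac12$ on $[g_n>1]_{\aff C}$. Since $\aff C$ is a dense subspace of $Y$ and
$\|g_n\|\to+\infty$, there are $x_n\to0$ with $\fl(x_n)\ge\frac12$. By Observation~\ref{O:bounds}(b), no QC extension of $f$ is usc at $0$.
\end{proof}

\begin{theorem}\label{T:drops}
If $C$ does not have bounded drops, then some Lipschitz QC function on $C$ has no QC extension $F\colon X\to\R$.
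\end{theorem}

\begin{proof}
By translation, assume that $0\in\aff C$ and that $R(0,C)$ is unbounded; in particular $0\notin C$. Writing $0$ as an affine combination of two points
of $C$, we obtain $b\in C$ and $\tau>1$ with $\tau b\in C$.

We claim that for each $\rho>0$ there are $y,z\in C$ such that $z=ty$ with $t>1$, and the line $\R y$ misses $C\cap B(0,\rho)$. Indeed, choose $c\in C$
and $\lambda\in(0,1)$ with $\lambda c\notin C$ and $\|\lambda c\|>\rho$. For small $s\in(0,1)$, the point $y=(1-s)c+sb$ also satisfies
$\lambda y\notin C$ and $\|\lambda y\|>\rho$. Since $y\in C$, all points of $C\cap\R y$ have the form $\mu y$ with $\mu>\lambda$, and so have norm greater than $\rho$. Moreover,
$z=y/(1-s+s/\tau)$ is a convex combination of $c$ and $\tau b$. This proves the claim.

Take $\rho_1>d(0,C)$. Given $\rho_n$, let $y_n,z_n$ be the corresponding points, and put $\rho_{n+1}=\|z_n\|+1>\rho_n+1$. The set
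\[
B_n=\conv\bigl((C\cap B(0,\rho_n))\cup\{z_n\}\bigr)
\]
is closed, being the convex hull of a point and a bounded closed convex set. It does not contain $y_n$, because the line through $y_n$ and $z_n$ misses $C\cap B(0,\rho_n)$.

Let $\phi_n=\min\{d(\cdot,B_n),1\}$ on $C$. Then $\phi_n(c)=0$ if $\|c\|\le\rho_n$, and $\phi_n(c)=1$ if $\|c\|\ge\rho_{n+1}$. Hence $f=\sum_n\phi_n$ is finite, and it is QC by
Lemma~\ref{L:stack}. Near each point, at most two summands are non-constant. So $f$ is locally $2$-Lipschitz, and therefore $2$-Lipschitz on the convex set $C$.
Finally, $\phi_n(y_n)>0=\phi_n(z_n)$ gives $f(y_n)>f(z_n)\ge n-1$. As $y_n\in[0,z_n]$, we get $\fl(0)=+\infty$, and Observation~\ref{O:bounds}(b) applies.
\end{proof}

\section{Nonexistence of QC extensions of continuous functions}

In infinite dimensions, a continuous QC function may be unbounded on a bounded set, and this creates a further obstruction. We shall use two classical theorems.
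By James' theorem \cite{James}, a nonempty bounded closed convex set in a Banach space is weakly compact if every continuous linear functional attains its infimum on it.
By the Amir--Lindenstrauss theorem (\cite{AL}; see \cite[Chapter~XIII]{Diestel}), if a Banach space is the closed linear span of a weakly compact set, then its dual
ball is weak$^*$ sequentially compact.

\begin{theorem}\label{T:compact}
Let $C$ be a non-affine closed convex set in a Banach space $X$. If every continuous QC function on $C$ has a QC extension $F\colon X\to\R$, then $C$ has compact drops.
\end{theorem}

\begin{proof}
We may assume that $0\in C$ and that $\aff C$ is dense in $X$; note that $C\ne X$. By Theorem~\ref{T:drops}, $C$ has bounded drops. By Observation~\ref{O:bounds}(b),
$\fl<+\infty$ for each continuous QC function $f$ on $C$. Put $D=C\cap B_X$.

\claim{1} If a non-constant continuous affine function $a$ on $X$ is positive on $C$, then $\inf_{c\in C}\frac{a(c)}{1+\|c\|}>0$.

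\smallskip\noindent
In view of Lemma~\ref{L:growth}, it suffices to exclude $\inf a(C)=0$. In that case, consider the continuous QC function $f=1/a$ on $C$ and a point $x\in\aff C$ with $a(x)=0$.
For $0<\epsilon<a(0)$, Lemma~\ref{L:half}, applied to the set $C$ and the affine function $\epsilon-a$, gives $\fl(x)\ge1/\epsilon$. Hence $\fl(x)=+\infty$, a contradiction.

\claim{2} The set $D$ is weakly compact.

\smallskip\noindent
Let $Z=X\times\R$. Since $C\ne X$, there is $b_0\in Z^*$ such that $b_0(\cdot,1)$ is non-constant and positive on $C$. By Claim~1, the set
\[
S=\bigl\{(c,1)/b_0(c,1):\ c\in C\bigr\}
\]
is bounded. Choose a point $q=(x_0,-1)$ with $b_0(q)=1$, and let $K=\cconv(S\cup\{q\})$. Then $b_0=1$ on $K$.

Suppose that some $b\in Z^*$ does not attain its infimum on $K$. After subtracting a multiple of $b_0$, we have $b>0$ on $K$ and $\inf b(K)=0$. The function $b(\cdot,1)$
is positive on $C$. It is not constant, for otherwise $b(x,t)=\lambda t$ with $\lambda>0$, and then $b(q)<0$. Claim~1 now gives $\inf b(S)>0$, so
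$\inf b(K)=\min\{\inf b(S),b(q)\}>0$, a contradiction.

By James' theorem, $K$ is weakly compact. The weakly closed set $D\times\{1\}$ is contained in $[0,N]\cdot K$ for some $N$, and Claim~2 follows.

\claim{3} The set $D$ is compact.

\smallskip\noindent
Suppose not. We begin with a standard construction of a weak$^*$ null sequence. There is $\epsilon>0$ such that $D$ is not contained in the $\epsilon$-neighborhood of any
finite-dimensional subspace. So we can choose inductively $c_n\in D$ and $h_n\in S_{X^*}$ with $h_n(c_n)\ge\epsilon$ and $h_k(c_n)=0$ for $k>n$.
Since $D$ spans a dense subspace, by Claim~2 and the Amir--Lindenstrauss theorem we may assume that $\{h_n\}$ has a weak$^*$ limit $h_\infty$. This limit vanishes at each $c_n$.

Fix a nonzero $h\in B_{X^*}$ with $h\le1$ on $C$, and define
\[
\textstyle a_n=\frac4\epsilon(h_n-h_\infty)+h-2.
\]
These affine functions are equi-Lipschitz, converge pointwise to $h-2$, and satisfy
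\[
a_n(0)=-2,\qquad a_n(c_n)\ge1,\qquad a_k(c_n)\le-1\quad(k>n).
\]
Let $\psi_n(t)=\min\bigl\{n+\frac12,\max\{0,n(1+2t)\}\bigr\}$, and let $f=\sup_n\psi_n\circ a_n$ on $C$. Each $\psi_n$ is non-decreasing and vanishes on $(-\infty,-\frac12]$.
Since $h-2\le-1$ on $C$, every point of $C$ has a neighborhood on which all but finitely many of the functions $\psi_n\circ a_n$ vanish. Thus $f$ is real-valued, continuous and QC.

The convex set $D_n=\{c\in C: a_k(c)\le-\frac12\text{ for all }k>n\}$ contains $c_n$ and a relative neighborhood of $0$ in $C$. If $y,z\in D_n$ and $a_n(z)<0<a_n(y)$,
then $f(z)<n<f(y)$. By Lemma~\ref{L:half}, $\fl\ge n$ on $[a_n>0]_{\aff C}$. Take $x\in\aff C$ with $h(x)=3$. Then $a_n(x)\to1$, so $\fl(x)=+\infty$. This contradiction proves Claim~3.

\medskip
Since $C\cap nB_X\subset nD$ for each $n\ge1$, all bounded closed subsets of $C$ are compact. In particular, $T=C\cap\overline{R(x,C)}$ is compact for $x\in\aff C\setminus C$.
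For each $c\in C$, the first point of $C$ on the segment from $x$ to $c$ belongs to $T$. Hence $R(x,C)$ lies in the compact set $\bigcup_{y\in T}[x,y]$.
\end{proof}

\section{A sandwich theorem}

The theorem of Kat\v etov \cite{Katetov} and Tong \cite{Tong} inserts a continuous function between a usc function and a larger lsc one. In a normed space,
this can be done within the class of QC functions. The last step of the proof is the usual recovery of a function from a family of sets (cf.\ \cite[Proposition~2.4]{DV-sub}).

\begin{theorem}\label{T:sandwich}
Let $u\colon X\to[-\infty,+\infty)$ be usc and QC, let $l\colon X\to(-\infty,+\infty]$ be lsc and QC, and let $u\le l$. Then there is a continuous QC function
$F\colon X\to\R$ with $u\le F\le l$.
\end{theorem}

\begin{proof}
We may assume that $l$ is finite somewhere; otherwise redefine $l(0)=\max\{u(0),0\}$. For $\alpha\in\R$, the set $L_\alpha=[l\le\alpha]$ is closed and convex, and
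$W_\alpha=[u<\alpha]$ is open and convex. Put
\[
p_\alpha=d(\cdot,L_\alpha),\qquad q_\alpha=\min\{1,d(\cdot,X\setminus W_\alpha)\},\qquad G_\alpha=[p_\alpha<e^\alpha q_\alpha].
\]
As $\alpha$ grows, $p_\alpha$ does not increase and $q_\alpha$ does not decrease. Clearly $G_\alpha\subset W_\alpha$, and $G_\alpha$ is empty if $L_\alpha$ is.
Otherwise $p_\alpha$ is continuous and convex, while $q_\alpha$ is continuous, and concave on $W_\alpha$ by Fact~\ref{F:basic}(a). So each $G_\alpha$ is open and convex.

Let $\alpha<\beta$. Since $L_\alpha\subset L_\beta\cap W_\beta$, we have $L_\alpha\subset G_\beta$. We also have
\begin{equation}\label{E:nested}
\overline{G_\alpha}\subset G_\beta.
\end{equation}
Indeed, each $x\in\overline{G_\alpha}$ satisfies $p_\alpha(x)\le e^\alpha q_\alpha(x)$. If $q_\alpha(x)=0$, then $x\in L_\alpha\subset G_\beta$. If $q_\alpha(x)>0$, then
$p_\beta(x)\le e^\alpha q_\alpha(x)<e^\beta q_\beta(x)$.

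Fix $x\in X$. There is $\gamma$ with $p_\gamma(x)<+\infty$ and $q_\gamma(x)>0$, and hence $x\in G_\alpha$ for all large $\alpha$. On the other hand, if $\gamma<l(x)$ then
$p_\gamma(x)>0$, and $x\notin G_\alpha$ whenever $\alpha\le\gamma$ and $e^\alpha\le p_\gamma(x)$. Therefore
\[
F(x)=\inf\{\alpha\in\R:x\in G_\alpha\}
\]
is finite. By \eqref{E:nested}, $[F<\beta]=\bigcup_{\alpha<\beta}G_\alpha$ is open and convex, and $[F\le\alpha]=\bigcap_{\beta>\alpha}\overline{G_\beta}$ is closed.
Thus $F$ is continuous and QC. The inclusions $L_\alpha\subset G_\beta\subset W_\beta$ ($\alpha<\beta$) give $u\le F\le l$.
\end{proof}

\begin{corollary}\label{C:usc}
If a continuous QC function $f$ on a closed convex set $C\subset X$ has a usc QC extension $u\colon X\to\R$, then it has a continuous QC extension.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:sandwich} with $l=f$ on $C$ and $l=+\infty$ elsewhere.
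\end{proof}

\begin{corollary}\label{C:reduction}
Let $\emptyset\ne E\subset X$ and $f\colon E\to\R$, with $\fs>-\infty$ on $X$. Suppose that a usc QC function $u\colon X\to[-\infty,+\infty)$ satisfies $u\ge f$ on $E$ and $u\le\fs$ on $X$.
Then $f$ has a continuous QC extension $F\colon X\to\R$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:sandwich} with $l=\fs$. On $E$ we get $f\le u\le F\le\fs\le f$.
\end{proof}

\section{Extension from convex sets}

When the domain is convex, the lower bound $\fl$ is essentially an extension itself. The sub-level sets of the function $f_0$ below take the place of the intersections of
supporting half-spaces that are used for convex bodies in \cite{DV-UC} and \cite[Section~6]{DV}.

\begin{proposition}\label{P:least}
Let $f$ be a continuous QC function on a nonempty convex set $E\subset X$. Then $f_0:=\max\{\fl,\inf f\}$ is QC on $\aff E$, and $f_0=f$ on $E$.
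\end{proposition}

\begin{proof}
Extend $f$ by $+\infty$ outside $E$. Observation~\ref{O:bounds} then shows that $\fl=f$ on $E$.

Let $x_0,x_1\in\aff E$, $x\in[x_0,x_1]$ and $\inf f<\beta<\fl(x)$. It is enough to show that $\fl(x_i)\ge\beta$ for some $i\in\{0,1\}$.
There are $y,z\in E$ and $t\in(0,1]$ with
\[
y=(1-t)z+tx,\qquad f(y)>\beta,\qquad f(y)>f(z).
\]
Moving $y$ slightly towards $z$, we may assume that $t<1$. Increasing $\beta$, we may assume that $f(z)<\beta<f(y)$.

Choose a polytope $P\subset E$ which contains $y,z$ and whose affine hull $N$ contains $x_0,x_1$. Let $Q$ be the interior of $P$ in $N$, and $c\in Q$. For $s>0$, the points
\[
z_s=\frac{z+sc}{1+s},\qquad y_s=\frac{y+(1-t)sc}{1+(1-t)s}=\frac{(1-t)(1+s)z_s+tx}{(1-t)(1+s)+t}
\]
belong to $Q$, and $y_s\in[x,z_s]$. As $s\to0$, they tend to $z$ and $y$. By continuity of $f$, we may therefore assume that $y,z\in Q$.

The set $A=[f<\beta]_Q$ is convex and open in $N$, with $z\in A$ and $y\notin\overline A$. Let $w\in(z,y)$ lie on the boundary of $A$ in $N$; note that $w\in Q$. Take an affine function $a$ on $N$ with
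$a(w)=0$ and $a<0$ on $A$. Since $a(z)<0$ and $w\in(z,x)$, we have $a(x)>0$, and hence $a(x_i)>0$ for some $i$.

Fix $\tau\in(0,1)$ so small that $(1-\tau)w+\tau x_i$ lies in $Q$; the function $a$ is positive at this point. If $z'\in A$ is close enough to $w$, then $y'=(1-\tau)z'+\tau x_i$ also belongs
to $[a>0]_Q$. So $y'\in Q\setminus A$, that is, $f(y')\ge\beta>f(z')$. It follows that $\fl(x_i)\ge\beta$.
\end{proof}

\begin{corollary}\label{C:justQC}
A continuous QC function $f$ on a nonempty convex set $E\subset X$ has a QC extension $F\colon X\to\R$ if and only if $\fl<+\infty$ on $\aff E$.
\end{corollary}

\begin{proof}
Necessity follows from Observation~\ref{O:bounds}(b). For sufficiency, put $F=f$ on $E$ and $F=\max\{f_0,0\}$ on $\aff E\setminus E$. The set $[F\le\alpha]_{\aff E}$ equals
$[f\le\alpha]_E$ for $\alpha<0$, and $[f_0\le\alpha]_{\aff E}$ for $\alpha\ge0$. So $F$ is QC on $\aff E$. Compose it with an affine (not necessarily continuous) projection of $X$ onto $\aff E$.
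\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} under assumption {\em(B)}]
Necessity is Observation~\ref{O:bounds}(c). Assume (E1) and (E2). On $E$ we have $f\le\widehat{\fl}\le\fs\le f$, so $f$ is continuous and QC. Let $M=\aff E$, and let $A_\alpha$ be the
interior in $M$ of $[f_0<\alpha]_M$. By Proposition~\ref{P:least}, $A_\alpha$ is convex. Put $W_\alpha=X$ if $A_\alpha=M$, and otherwise
\[
W_\alpha=\bigcup_{a\in A_\alpha}U\bigl(a,d(a,M\setminus A_\alpha)\bigr).
\]
These sets are open in $X$, increase with $\alpha$, and satisfy $W_\alpha\cap M=A_\alpha$. They are convex by Fact~\ref{F:basic}(a). Hence $u(x)=\inf\{\alpha:x\in W_\alpha\}$ defines a usc QC
function on $X$, and $u\ge f$ on $E$. We claim that
\begin{equation}\label{E:u}
u\le\max\{\widehat{\fl},\inf f\}\quad\text{on }\overline M.
\end{equation}
Indeed, let $x\in\overline M$, and let $\alpha$ exceed the right-hand side at $x$. Then $U(x,2\rho)\cap M\subset A_\alpha$ for some $\rho>0$. Any $a\in M\cap U(x,\rho)$ satisfies
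$d(a,M\setminus A_\alpha)\ge\rho$, and so $x\in W_\alpha$.

Since $\fs\ge\inf f$, and $\fs=+\infty$ outside $\overline M$, it follows from \eqref{E:u} and (E1) that $u\le\fs$ on $X$. If $\overline M=X$, then $u<+\infty$ by \eqref{E:u} and (E2). If $f$ is
bounded above, then $u<+\infty$ because $W_\alpha=X$ for $\alpha>\sup f$. Now apply Corollary~\ref{C:reduction}.
\end{proof}

The next two propositions explain how the geometry of the domain controls $\fl$.

\begin{proposition}\label{P:LUR}
Every continuous QC function $f$ on a relatively LUR set $C$ satisfies {\em(E1)}.
\end{proposition}

\begin{proof}
The extension of $f$ by $+\infty$ is lsc and QC, so it coincides with $\fs$ by Observation~\ref{O:bounds}. Hence it suffices to show, for $x\in C$ and $\beta>f(x)$, that $\fl\le\beta$ near $x$.
Take $\epsilon>0$ such that $f<\beta$ on $C\cap B(x,2\epsilon)$, and let $\delta\in(0,\epsilon]$ correspond to $x$ and $\epsilon$ in Definition~\ref{D:LUR}.

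Suppose that $\|x'-x\|<\delta$ and $\fl(x')>\beta$. Then there are $y,z\in C$ with $y\in[x',z]$, $f(y)>\beta$ and $f(y)>f(z)$. In particular $y\ne z$, so $x'\in\aff C$.
The ball $B(x,2\epsilon)$ contains $x'$ but not $y$, and hence does not contain $z$. Put
\[
t=\frac{\epsilon}{2\|z-x\|},\qquad m=x+t(z-x),\qquad w=x'+t(z-x').
\]
Then $m$ is the midpoint between $x$ and a point of $C$ at distance $\epsilon$ from $x$. Since $w\in\aff C$ and $\|w-m\|<\delta$, we get $w\in C\cap B(x,2\epsilon)$, and so $f(w)<\beta$.
The segment $[x',w]$ lies in $B(x,2\epsilon)$, which forces $y\in[w,z]$. But then $f(y)\le\max\{f(w),f(z)\}<f(y)$, a contradiction.
\end{proof}

\begin{proposition}\label{P:drop}
Let $f$ be a QC function on a nonempty closed convex set $C$, and $x\in X\setminus C$. Then $\fl(x)\le\sup f\bigl(C\cap\overline{R(x,C)}\bigr)$.
\end{proposition}

\begin{proof}
Let $y,z\in C$ satisfy $y\in[x,z]$ and $f(z)<f(y)$. The first point $y_0$ of $C$ on the segment from $x$ to $z$ belongs to $\overline{R(x,C)}$. Since $y\in[y_0,z]$, quasiconvexity gives $f(y)\le f(y_0)$.
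\end{proof}

\section{Extension from arbitrary sets}

For a non-convex domain, Proposition~\ref{P:least} is not available. Instead, we attach to each $y\in E$ a linear functional that separates it, locally uniformly, from all points where the extension has to be smaller than $f(y)$.
The hypotheses provide such functionals for one small ball at a time, and separability allows us to add them up.

\begin{proof}[Proof of Theorem~\ref{T:main} under assumption {\em(A)}]
Again only sufficiency remains. Assume (E1) and (E2), and let $\{a_k\}_{k\ge1}$ be dense in $X$. For $y\in E$, put
\[
K_y=\conv\,[f<f(y)]_E,\qquad N_y=\{g\in B_{X^*}:\ g(y-z)\ge0\text{ for all }z\in K_y\}.
\]
The set $N_y$ is closed and convex, and contains $0$. If $\fs(x)<f(y)$ then $x\in\overline{K_y}$. Thus
\begin{equation}\label{E:sign}
g(y-x)\ge0\quad\text{whenever $g\in N_y$ and $\fs(x)<f(y)$.}
\end{equation}

\claim{1} Let $y\in E$, and let $V$ be a nonempty open convex set on which $\fl<f(y)$. Then some $g\in N_y$ satisfies $g(y-x)\ge d(x,X\setminus V)$ for all $x\in V$.

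\smallskip\noindent
By the definition of $\fl$, the point $y$ is not in $\conv(V\cup K_y)=\bigcup_{x\in V}\conv(\{x\}\cup K_y)$. This convex set has interior points, so there is $g\in S_{X^*}$ with
$g\le g(y)$ on it. This $g$ is as required.

\claim{2} There are $p_y\in N_y$ ($y\in E$) such that
\[
\inf\{p_y(y-x):\ y\in E,\ f(y)\ge\beta\}>0\quad\text{whenever $\fs(x)<\beta$.}
\]

\smallskip\noindent
Enumerate as $(x_i,\rho_i,\beta_i)$, $i\ge1$, all triples in which $x_i$ is one of the $a_k$, the numbers $\rho_i>0$ and $\beta_i$ are rational, and $\fl<\beta_i$ on $U(x_i,2\rho_i)$.
If $f(y)\ge\beta_i$, let $g_{y,i}$ be given by Claim~1 for $y$ and this ball; otherwise let $g_{y,i}=0$. Define
\[
p_y=\sum_{i\ge1}2^{-i}g_{y,i}\in N_y.
\]
Let $\fs(x)<\beta$. By (E1), $\fl<\beta'$ on $U(x,3\rho)$ for some rational $\beta'<\beta$ and $\rho>0$. So there is $i$ with $\beta_i<\beta$ and $\|x-x_i\|<\rho_i$.
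If $f(y)\ge\beta$, then $g_{y,i}(y-x)\ge\rho_i$, while $g_{y,j}(y-x)\ge0$ for all $j$ by \eqref{E:sign}. Hence $p_y(y-x)\ge2^{-i}\rho_i$, which proves Claim~2.

\claim{3} There are $g_y\in2B_{X^*}$ ($y\in E$) such that, for each $x\in X$, the inequality
\begin{equation}\label{E:margin}
\inf\{g_y(y-x):\ y\in E,\ f(y)\ge\beta\}>0
\end{equation}
holds for some $\beta\in\R$, and also holds for every real $\beta>\fs(x)$.

\smallskip\noindent
Let $r$ be as in (E2), and fix $z_0\in E$. The open convex sets
\[
V_k=\conv\{a_1,\dots,a_k\}+U(0,r/2)
\]
increase with $k$, and each is covered by finitely many open balls of radius $r$. So there are reals $f(z_0)<m_1<m_2<\cdots$, tending to $+\infty$, with $\fl<m_k$ on $V_k$.
For $y\in E$, let $k(y)$ be the number of indices $k$ with $m_k\le f(y)$. If $k(y)\ge1$, let $q_y$ be given by Claim~1 for $y$ and $V_{k(y)}$; otherwise let $q_y=0$. Put
\[
g_y=q_y+\frac{p_y}{k(y)+1}.
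\]
Given $x\in X$, choose $n$ with $U(x,r/4)\subset V_n$ and $\|x-z_0\|\le nr/8$. If $f(y)\ge m_n$, then $k(y)\ge n$ and $z_0\in K_y$. Hence $q_y(y-x)\ge r/4$ and
$p_y(y-x)\ge p_y(z_0-x)\ge-nr/8$, so that $g_y(y-x)\ge r/8$. This is \eqref{E:margin} for $\beta=m_n$.

Now let $\beta>\fs(x)$. It remains to consider the points $y$ with $\beta\le f(y)<m_n$. For them $k(y)+1\le n$, and \eqref{E:sign} gives $g_y(y-x)\ge\frac1np_y(y-x)$.
An application of Claim~2 completes the proof of Claim~3.

\medskip
To finish, define
\[
v(x)=\sup\{f(y):\ y\in E,\ g_y(y-x)\le0\},\qquad x\in X.
\]
Clearly $v\ge f$ on $E$. The set $[v\le\alpha]$ is the intersection of the convex sets $\{x:g_y(y-x)>0\}$ over all $y\in E$ with $f(y)>\alpha$. So $v$ is QC, and $u=\widehat v$ is usc and QC.
Since $\|g_y\|\le2$, inequality \eqref{E:margin} implies that $v\le\beta$ near $x$, and hence that $u(x)\le\beta$. By Claim~3, $u<+\infty$ and $u\le\fs$ on $X$.
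Corollary~\ref{C:reduction} provides the extension.
\end{proof}

\begin{example}\label{E:nonsep}
{\em In a nonseparable space, {\em(E1)} and {\em(E2)} need not suffice, even for a two-valued function on a closed set.}
Let $\Gamma$ be uncountable and $X=\ell_1(\Gamma)\times\R$. Let $K=\{(x,0):x\ge0,\ \|x\|_1=1\}$, and let $S$ consist of the points
\[
y_A=\frac1{|A|}\Bigl(\sum_{\gamma\in A}e_\gamma,\ 1\Bigr),\qquad A\subset\Gamma\text{ finite and nonempty.}
\]
Both sets are closed; indeed, along a convergent sequence in $S$ the cardinalities $|A|$ are bounded, so the sequence is eventually constant. On $E=K\cup S$, let $f=0$ on $K$ and $f=1$ on $S$.

Then $\fl\le1$, $\fs=0$ on $K$, and $\fs\ge1$ outside $K$. If $\fl(x,s)>0$, then $y_A=t(x,s)+(1-t)(k,0)$ for some $A$, some $(k,0)\in K$ and some $t\in(0,1]$. Comparing coordinates,
we get $tx_\gamma\le1/|A|=ts$ for all $\gamma$. Thus $[\fl>0]$ lies in the closed set $\{(x,s):x_\gamma\le s\text{ for all }\gamma\}$, which misses $K$. So (E1) and (E2) hold.

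If $F$ were a usc QC extension of $f$, then $W=[F<1]$ would be an open convex set containing $K$. Each $\gamma$ has an integer $n\ge1$ with $(e_\gamma,1/n)\in W$, and some $n$ serves for infinitely
many $\gamma$. The average of $n$ such points has the form $y_A$ and lies in $W$, contrary to $F(y_A)=1$.
\end{example}

\section{Characterizations of extendability}

We now prove Theorem~\ref{T:sets} in a more detailed form. As in \cite{DV}, the phrase ``$\mathcal P_1$ QC extends to $\mathcal P_2$ QC'' says that every QC function $C\to\R$ with the property $\mathcal P_1$
is the restriction of a QC function $X\to\R$ with the property $\mathcal P_2$.

\begin{theorem}[Bounded functions]\label{T:char_bdd}
For a nonempty closed convex set $C$ in a normed space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item Bounded continuous QC extends to bounded continuous QC.
\item Bounded Lipschitz QC extends to usc QC.
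\item $C$ is relatively LUR.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{T:nonLUR}. Assume (iii), and let $f$ be bounded, continuous and QC on $C$. Then (E1) holds by Proposition~\ref{P:LUR}, and (E2) holds because
$\fl\le\sup f$. Theorem~\ref{T:main}(B) gives a continuous QC extension. Truncation at $\inf f$ and $\sup f$ makes it bounded.
\end{proof}

\begin{corollary}
A normed space $X\ne\{0\}$ has an equivalent LUR norm if and only if bounded continuous QC extends to continuous QC from some convex body in $X$.
\end{corollary}

\begin{proof}
A norm is LUR if and only if its unit ball is an LUR body. By Theorem~\ref{T:char_bdd}, it remains to produce a bounded symmetric LUR body from a given LUR body $C$. Assume $0\in\inte C$; then $C\cap(-C)$ is
an LUR body by Definition~\ref{D:LUR}. Let $h\in S_{X^*}$ attain its maximum over $C$ at a point $x$, and let $\delta$ correspond to $x$ and $\epsilon=1$. For $z\in C$ we have
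$h(x-z)\ge2\delta\|x-z\|$ when $\|x-z\|=1$, and hence, by convexity, when $\|x-z\|\ge1$. As $h$ is bounded on $C\cap(-C)$, this set is bounded.
\end{proof}

Call a function on $C$ {\em moderate} if it is continuous, and bounded above on bounded sets. Since $C$ is convex, every uniformly continuous function on $C$ is moderate.

\begin{theorem}[Lipschitz functions]\label{T:char_lip}
For a nonempty closed convex set $C$ in a normed space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item Moderate QC extends to QC.
\item Lipschitz QC extends to QC.
\item $C$ has bounded drops.
\end{enumerate}
If $\aff C$ is dense in $X$, the following are equivalent as well.
\begin{enumerate}
\item[(iv)] Moderate QC extends to continuous QC.
\item[(v)] Lipschitz QC extends to usc QC.
\item[(vi)] $C$ is relatively LUR and has bounded drops.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v) are trivial. Theorems~\ref{T:nonLUR} and~\ref{T:drops} give (ii)$\Rightarrow$(iii) and (v)$\Rightarrow$(vi).

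Let $f$ be moderate and QC. Under (iii), Proposition~\ref{P:drop} shows that $\fl<+\infty$ on $\aff C$, and (i) follows from Corollary~\ref{C:justQC}.
Now assume (vi) and that $\aff C$ is dense. Then $C$ has interior points, so $\aff C=X$. Condition (E1) holds by Proposition~\ref{P:LUR}. The function $f_0$ of Proposition~\ref{P:least} is QC on $X$, never equals $+\infty$,
and by (E1) is bounded above near each point of $C$. Fact~\ref{F:basic}(c) yields (E2), and Theorem~\ref{T:main}(B) yields (iv).
\end{proof}

If $0\in C$ and $Y=\overline{\aff C}$ is a proper subspace, the passage from $Y$ to $X$ is the problem studied in \cite{DV-sub}. By \cite[Theorem~5.3]{DV-sub}, every continuous QC function on $Y$ has a continuous QC extension to $X$
when $Y$ is complemented or $X/Y$ is separable. In these cases (iv)--(vi) remain equivalent; in particular, they are equivalent for every nonempty closed convex set in a separable space or in a Hilbert space.

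\begin{theorem}[Continuous functions]\label{T:char_c}
Let $C$ be a non-affine closed convex set in a Banach space $X$.
\begin{enumerate}[(a)]
\item Continuous QC extends to QC if and only if $C$ has compact drops.
\item Continuous QC extends to continuous (equivalently, usc) QC if and only if $C$ is finite-dimensional and, as a body in $\aff C$, is rotund and has no asymptotic directions.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Necessity is Theorem~\ref{T:compact}. Sufficiency follows from Proposition~\ref{P:drop} and Corollary~\ref{C:justQC}.

(b) The two extension properties are equivalent by Corollary~\ref{C:usc}. Suppose that they hold. By Theorem~\ref{T:nonLUR}, $C$ is an LUR body in $Y=\aff C$. For $x\in Y\setminus C$, the set $R(x,C)$
contains a small homothetic copy of $C$ near $x$, and hence a ball of $Y$. By (a) this ball is relatively compact, so $\dim Y<\infty$. Lemma~\ref{L:findim} excludes asymptotic directions.

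Conversely, a set as in the statement is relatively LUR, has bounded drops by Lemma~\ref{L:findim}, and all continuous functions on it are moderate. Extend to $\aff C$ by Theorem~\ref{T:char_lip}, and
compose with a continuous affine projection of $X$ onto $\aff C$.
\end{proof}

For example, on the unit ball of $\ell_2$ every bounded continuous QC function has a continuous QC extension, whereas some unbounded one has no QC extension at all.

\begin{example}\label{E:hilbert}
{\em There is an LUR body in a Hilbert space which has no asymptotic directions and carries a Lipschitz QC function with no QC extension.} In $\ell_2\times\R$, let
\[
C=\{(u,s):s\ge\phi(u)\},\qquad \phi(u)=\sqrt{1+\|u\|^2}+\sum_{n\ge1}\frac{u_n^2}{n^2}.
\]
On bounded sets, $\phi$ is Lipschitz and strongly convex. Suppose that $x=(u,s)\in C$, that $z^k=(u^k,s^k)$ is a bounded sequence in $C$, and that $d(\frac{x+z^k}2,\partial C)\to0$. Then
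\[
\frac{s-\phi(u)}2+\frac{s^k-\phi(u^k)}2+\Bigl[\frac{\phi(u)+\phi(u^k)}2-\phi\Bigl(\frac{u+u^k}2\Bigr)\Bigr]\to0.
\]
All three terms are nonnegative, so $u^k\to u$ and $s^k\to\phi(u)=s$. Thus $C$ is LUR.

An asymptotic direction $v$ satisfies $C+tv\subset C$ for $t\ge0$. Since $\phi$ grows quadratically on each line, $v$ would be a positive multiple of $(0,1)$. But every half-line in this direction meets $\inte C$.

Finally, fix $t>0$. As $n\to\infty$, we have $\frac12\phi(2te_n)\to(\frac14+t^2)^{1/2}$, while $\phi(te_n)\ge(1+t^2)^{1/2}$. Hence $\frac12\bigl(2te_n,\phi(2te_n)\bigr)\in R(0,C)$ for large $n$.
So $R(0,C)$ is unbounded, and Theorem~\ref{T:drops} applies.
\end{example}

\begin{remark}\label{R:usc}
By Lemma~\ref{L:findim}, Theorem~\ref{T:char_lip} contains Theorem~\ref{T:old}(c). It is further asserted in \cite[Theorem~8.2]{DV}, and in items (ii) and (iv) of \cite[Theorem~9.7]{DV}, that in finite dimensions
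the absence of asymptotic directions suffices for {\em usc} QC extendability. This requires rotundity as well: by Theorem~\ref{T:nonLUR}, a square in $\R^2$ is a counterexample. The same can be seen from the proof of
\cite[Theorem~3.2]{DV}, which uses only the upper semicontinuity of the extension. The equivalence of items (i), (iii) and (v) of \cite[Theorem~9.7]{DV} is confirmed by Theorem~\ref{T:char_lip}.
\end{remark}

\end{document}
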